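\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prp}{Proposition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[The Charney--Davis inequality for cohomology rings]{On the Charney--Davis inequality for Koszul cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The $h$-polynomial of a flag sphere, such as a Coxeter complex, is $\gamma$-nonnegative. The nonnegativity of its last $\gamma$-coefficient is the \emph{Charney--Davis inequality}. Reiner and Welker asked whether this inequality holds for every Koszul Gorenstein algebra, and D'Al\`i and Venturello showed that it does not. We prove that it does hold for every Koszul Gorenstein algebra that is the mod $2$ cohomology ring of a space of finite type.

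In particular, a closed manifold of dimension $2r$ with Koszul mod $2$ cohomology satisfies the sign rule $(-1)^r\chi\geq 0$ of Hopf and Thurston. The manifold need not be aspherical, and nothing is assumed about its fundamental group. The proof combines a diagonal argument of Choi with a flatness theorem for division rings of graded Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

A palindromic polynomial $h(t)$ of degree $d$ has a unique expansion
\[ h(t)=\sum_{0\leq j\leq d/2}\gamma_j\,t^j(1+t)^{d-2j},\]
and it is \emph{$\gamma$-nonnegative} if every $\gamma_j\geq 0$. Petersen \cite{P} gave a structural reason for this property in two classical cases. He partitioned Reading's shard intersection order \cite{R} on the symmetric group, together with the noncrossing partition lattice inside it, into centered boolean lattices. For a general finite Coxeter group the two rank generating functions are the $h$-polynomials of the Coxeter complex and of the cluster complex, and their $\gamma$-nonnegativity was known at the time only type by type. This raises the question of what really forces the signs.

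Both complexes are flag spheres, and Gal \cite{Gal} conjectured that this is enough. For $d=2r$, the last of his inequalities is
\begin{equation}\label{eq:CD}
\gamma_r=(-1)^rh(-1)\geq 0.
\end{equation}
It had been proposed earlier by Charney and Davis \cite{CD}, as a case of the Hopf--Thurston conjecture that $(-1)^r\chi\geq 0$ for closed aspherical $2r$-manifolds. Davis and Okun \cite{DO} proved \eqref{eq:CD} for flag $3$-spheres. Choi \cite{Ch} has recently proved Gal's conjecture for all flag $\F_2$-homology spheres. He deduces it from a vanishing theorem for aspherical Poincar\'e duality complexes whose fundamental groups virtually embed in right-angled Artin groups.

One would like an explanation that does not depend on a triangulation or on a special class of groups. The face ring of a flag sphere is Koszul and Gorenstein, and Reiner and Welker \cite{RW} asked whether these two properties already imply \eqref{eq:CD}; see also \cite{PS}. D'Al\`i and Venturello \cite{DV} constructed counterexamples. Face rings have a third property, however: they are cohomology rings \cite{DJ}. Our main result is that the three properties together suffice.

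\begin{thm}\label{thm:CD}
Let $X$ be a connected CW complex with finitely many cells in each dimension. Suppose $H^*(X;\F_2)$ is Koszul and Gorenstein, with $h$-polynomial of degree $2r$. Then $(-1)^rh(-1)\geq 0$.
\end{thm}

The cohomology ring of a closed manifold is Gorenstein, and its $h$-polynomial is the Poincar\'e polynomial. Hence we obtain the following.

\begin{cor}\label{cor:manifold}
If $X$ is a closed connected manifold of dimension $2r$ and $H^*(X;\F_2)$ is Koszul, then $(-1)^r\chi(X)\geq 0$.
\end{cor}

The hypothesis concerns cup products alone. It holds, for instance, whenever the ring is generated in degree one and has a quadratic Gr\"obner basis. The real projective plane shows that the Koszul condition cannot be dropped, and the algebras of \cite{DV} show that the space cannot be dropped. In fact, Theorem \ref{thm:CD} implies that none of their counterexamples over $\F_2$ is the cohomology ring of such a space.

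We prove Theorem \ref{thm:CD} by exhibiting a multiple of $\gamma_r$ as a dimension. Write $n=\dim H^1(X;\F_2)$, let $e$ be the Krull dimension of $H^*(X;\F_2)$, and let $X'$ be the covering of $X$ with deck group $H_1(X;\F_2)$.

\begin{thm}\label{thm:vanish}
Let $X$ be a connected CW complex with finitely many cells in each dimension. Suppose $H^*(X;\F_2)$ is Koszul and Gorenstein, with $h$-polynomial of degree $d$. Then there are a division ring $\D$ and a ring homomorphism $\F_2[\pi_1X']\to\D$ such that $H^p(X';\D)=0$ whenever $2p\neq d$. If $d=2r$, then
\[ \dim_{\D}H^r(X';\D)=2^{n-e}\,\gamma_r.\]
\end{thm}

The closest earlier work is \cite{Ch}, and we take from it both the overall plan and the last step. Choi shows that a local system has no cohomology below the middle degree if its tensor square has none below the top degree. He verifies this condition for subgroups of right-angled Artin groups by means of their actions on trees. Here no such group is given, and the work lies in building a suitable local system from the cohomology ring. For face rings, Theorem \ref{thm:CD} recovers Choi's result on $\gamma_r$. We stress that it concerns only this last coefficient, and that it does not produce boolean decompositions.

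In Section \ref{sec:koszul} we observe that, in characteristic two, the Koszul dual of a commutative algebra is a finite extension of the enveloping algebra of an ordinary Lie algebra. Section \ref{sec:flat} embeds this enveloping algebra in a division ring and proves that the tensor square of the division ring is flat. Section \ref{sec:group} uses flatness to deform the division ring into a local system on $X'$. The proofs of both theorems are completed in Section \ref{sec:proof}, and Section \ref{sec:questions} collects some questions.

\section{Koszul algebras and $\gamma$-vectors}\label{sec:koszul}

Throughout, $k=\F_2$, and unadorned tensor products are over $k$. Modules are left modules unless we say otherwise. See \cite{PP} for background on Koszul algebras.

\subsection{Definitions and examples}

Let $A=\bigoplus_{p\geq 0}A_p$ be a commutative graded algebra with $A_0=k$ and with $A_1$ of finite dimension $n$. It is \emph{Koszul} if $k$ has a linear free resolution over $A$; in particular $A$ is then generated by $A_1$. If $e$ is the Krull dimension of $A$, the \emph{$h$-polynomial} is defined by
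\[ \sum_{p\geq 0}(\dim A_p)\,t^p=\frac{h(t)}{(1-t)^e}.\]
We write $d=\deg h$. If $A$ is Gorenstein, then $h$ is palindromic and $\Ext_A(k,A)$ is one-dimensional, in homological degree $e$ and internal degree $d-e$.

For example, let $\Delta$ be a flag $\F_2$-homology sphere. Its face ring $k[\Delta]$ is Koszul \cite{Fr} and Gorenstein, with the usual $h$-polynomial. It is also the mod $2$ cohomology ring of the real Davis--Januszkiewicz space of $\Delta$, a subcomplex of a product of copies of $\mathbb{RP}^\infty$ \cite{DJ}. Taking for $\Delta$ a Coxeter complex or a cluster complex gives the two polynomials of the introduction.

If $\Delta$ is a pentagon, then $n=5$, $e=2$ and $h(t)=(1+t)^2+t$. The covering $X'$ is homotopy equivalent to a surface of Euler characteristic $-8$, in agreement with the number $2^{n-e}\gamma_1=8$ in Theorem \ref{thm:vanish}.

\subsection{The Koszul dual in characteristic two}

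From now on $A$ is Koszul and Gorenstein. Let $V=A_1^*$, and choose dual bases $x_1,\ldots,x_n$ of $A_1$ and $v_1,\ldots,v_n$ of $V$. Dualizing the multiplication embeds $A_2^*$ in $V\otimes V$. The \emph{Koszul dual} $U$ of $A$ is the tensor algebra of $V$ modulo the ideal generated by $A_2^*$. The \emph{Koszul complex}
\begin{equation}\label{eq:K}
K_p=U\otimes A_p^*,\qquad \partial(u\otimes f)=\sum_i uv_i\otimes fx_i,
\end{equation}
is a free resolution of $k$ over $U$. Here $(fx)(a)=f(xa)$.

The complex $\Hom_U(K,U)=A\otimes U$ is also the $A$-dual of the linear resolution of $k$ over $A$. From that point of view, $A_p\otimes U_i$ has homological degree $i$ and internal degree $p-i$. The Gorenstein condition therefore says the following.

\begin{obs}\label{obs:ext}
The space $\Ext^p_U(k,U)$ is one-dimensional for $p=d$ and zero otherwise.
\end{obs}

The algebra $U$ may have zero divisors. For a face ring, each $v_i$ has square zero. Our first task is to remove this difficulty by passing to a subalgebra of finite index.

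Let $\g\subseteq U$ be the Lie algebra generated by the elements $v_i$ and $w_i=v_i^2$. It is graded, with finite-dimensional components. Let $\h$ be its part of degree at least two, and let $U'=U(\h)$ be the ordinary enveloping algebra of $\h$. For $S\subseteq\{1,\ldots,n\}$, write $v_S$ for the product of the $v_i$ with $i\in S$, in increasing order.

\begin{prp}\label{prp:pbw}
The natural map $U'\to U$ is injective, and the elements $v_S$ form a basis of $U$ as a left and as a right $U'$-module. If $U$ is filtered by the subspaces $\sum_{|S|\leq a}U'v_S$, the associated graded algebra is $U'\otimes\Lambda$, where $\Lambda=k[v_1,\ldots,v_n]/(v_1^2,\ldots,v_n^2)$.
\end{prp}

\begin{proof}
In $U(\g)$, put $c_i=v_i\cdot v_i+w_i$. In any associative algebra of characteristic two we have $[a^2,b]=[a,[a,b]]$. Applying this in $U$ and in $U(\g)$ shows that $c_i$ is central.

There is a surjection $U(\g)/(c_1,\ldots,c_n)\to U$. Since $A$ is commutative, each defining relation of $U$ is a linear combination of tensors $v_i\otimes v_i$ and $v_i\otimes v_j+v_j\otimes v_i$. The corresponding combination of the $w_i$ and $[v_i,v_j]$ is zero in $\g$, so the relation holds in $U(\g)/(c_1,\ldots,c_n)$. This algebra is generated by the $v_i$, and thus the surjection is an isomorphism.

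Now filter $U(\g)$ by degree in the $v_i$. As $[\g,\g]\subseteq\h$, the Poincar\'e--Birkhoff--Witt theorem identifies the associated graded algebra with $U'\otimes k[v_1,\ldots,v_n]$. The leading term of $c_i$ is $v_i^2$. So the products $c_1^{a_1}\cdots c_n^{a_n}v_S$ form a basis of $U(\g)$ over $U'$ on either side, and the claims follow.
\end{proof}

In particular, $K$ is a free resolution of $k$ over $U'$. Put $\beta_p=\dim\Tor_p^{U'}(k,k)$.

\begin{prp}\label{prp:betti}
The space $\Ext^p_{U'}(k,U')$ is one-dimensional for $p=d$ and zero otherwise. Moreover, $\beta_p=0$ for $p>d$, and
\[ \sum_p(-1)^p\beta_p=2^{n-e}h(-1).\]
\end{prp}

\begin{proof}
Let $\lambda:U\to U'$ take the coefficient of $v_1\cdots v_n$. By Proposition \ref{prp:pbw} this is a map of $U'$-bimodules. If $|S|+|T|\leq n$, then $\lambda(v_Sv_T)$ is $1$ when $S$ and $T$ are complementary and $0$ otherwise. Hence $b\mapsto(a\mapsto\lambda(ab))$ is an isomorphism of $U$-modules $U\to\Hom_{U'}(U,U')$. Shapiro's lemma gives $\Ext_{U'}(k,U')\cong\Ext_U(k,U)$, and Observation \ref{obs:ext} applies.

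Next, $k\otimes_{U'}K=\Lambda\otimes A^*$ is the graded dual of the usual Koszul complex of $x_1,\ldots,x_n$ on $A$, which has finite-dimensional homology. So the minimal resolution of $k$ over $U'$ is finite. Its length is the largest $p$ with $\Ext^p_{U'}(k,U')\neq 0$, namely $d$.

Finally, give $\Lambda_i\otimes A_p^*$ the weight $(-1)^it^{i+p}$. The total weight of the complex, and hence of its homology, is $(1-t)^{n-e}h(t)$. At $t=-1$ the weight becomes $(-1)^p$.
\end{proof}

\section{A division ring with flat tensor square}\label{sec:flat}

In this section $\h$ may be any positively graded Lie algebra over $k$ with finite-dimensional components. Enveloping algebras embed in division rings by a theorem of Cohn \cite{Co}. We use a construction by nilpotent quotients, familiar for group algebras \cite{JZ}.

\subsection{The construction}

Choose a homogeneous basis $y_1,y_2,\ldots$ of $\h$ in weakly increasing order of degree. The span $\h_j$ of the $y_i$ with $i\geq j$ is an ideal of finite codimension. So $U(\h/\h_N)$ is a Noetherian domain, with a division ring of fractions $Q_N$. Let $Q$ be the ultraproduct of the $Q_N$ along a nonprincipal ultrafilter. It is a division ring, and it contains $U'=U(\h)$ by the Poincar\'e--Birkhoff--Witt theorem.

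Let $D_j$ be the smallest division subring of $Q$ containing $U(\h_j)$, and put $D=D_1$. The anti-automorphism $a\mapsto a^*$ of $U'$ that fixes $\h$ passes to each $Q_N$, hence to $Q$, and it preserves $D$.

\begin{lem}[One step at a time]\label{lem:step}
The derivation $\delta=[y_j,\cdot\,]$ preserves $D_{j+1}$. The ring generated by $D_{j+1}$ and $y_j$ is the skew polynomial ring $D_{j+1}[y_j;\delta]$, and $D_j$ is its division ring of fractions.
\end{lem}

\begin{proof}
The elements $a\in D_{j+1}$ with $\delta(a)\in D_{j+1}$ form a division subring containing $U(\h_{j+1})$. This proves the first claim.

For $N>j$, the powers of $y_j$ in $Q_N$ are left linearly independent over the ring of fractions of $U(\h_{j+1}/\h_N)$, as one sees by clearing denominators. The ultraproduct of these rings of fractions contains $D_{j+1}$, so the powers of $y_j$ are independent over $D_{j+1}$. A skew polynomial ring over a division ring is an Ore domain, and the rest follows.
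\end{proof}

\subsection{Flatness}

We regard $D\otimes D$ as a $U'$-module by the \emph{diagonal action}
\[ y\cdot(a\otimes b)=ya\otimes b+a\otimes yb\qquad(y\in\h).\]
The module $D$ itself is usually not flat; it fails to be so already when $\h$ is free on two generators. Its tensor square behaves better.

\begin{prp}\label{prp:flat}
The $U'$-module $D\otimes D$ is flat.
\end{prp}

The idea is to expand in Laurent series, one variable at a time, and to count the inversions needed to write down a given cycle. Inductions of this kind go back to Hughes \cite{Hu}; see also \cite{DHS}.

\begin{proof}
Say that a subring $E\subseteq D_j$ \emph{needs at most $\ell$ inversions} if
\[ E=U(\h_j)[f_1^{-1},\ldots,f_\ell^{-1}],\qquad 0\neq f_i\in U(\h_j)[f_1^{-1},\ldots,f_{i-1}^{-1}],\]
where the brackets denote the subring generated. Every finite subset of $D_j$ lies in such a ring. So it suffices to prove the following statement for all $j$ and all such $E$.

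\medskip
\noindent
$(*)$ \emph{If $L_2\to L_1\to L_0$ is an exact sequence of free right $U(\h_j)$-modules, then every cycle in $L_1\otimes_{U(\h_j)}(E\otimes E)$ is a boundary in $L\otimes_{U(\h_j)}(D_j\otimes D_j)$.}
\medskip

We induct on $\ell$. For $\ell=0$ the statement holds because $U(\h_j)\otimes U(\h_j)$ is free under the diagonal action. We may also assume $\h_j\neq 0$, since otherwise $D_j=k$.

Put $y=y_j$ and $B=D_{j+1}[y;\delta]$. By Lemma \ref{lem:step}, $D_j$ embeds in the division ring $D_{j+1}((y^{-1}))$ of skew Laurent series. Let $g_i\in D_{j+1}$ be the leading coefficient of $f_i$, and set
\[ E_i=U(\h_{j+1})[g_1^{-1},\ldots,g_i^{-1}].\]
We check by induction on $i$ that $E_i$ is stable under $\delta$, and that the ring $E_i((y^{-1}))$ contains $U(\h_j)[f_1^{-1},\ldots,f_i^{-1}]$. This is clear for $i=0$. If it holds for $i-1$, then $f_i\in E_{i-1}((y^{-1}))$, and so $g_i\in E_{i-1}$. The identity $\delta(g_i^{-1})=g_i^{-1}\delta(g_i)g_i^{-1}$ gives stability, and a geometric series gives $f_i^{-1}\in E_i((y^{-1}))$. Thus $E^+=E_\ell$ needs at most $\ell$ inversions, and $E\subseteq E^+((y^{-1}))$.

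We claim that $(*)$ for $(j+1,E^+)$ implies $(*)$ for $(j,E)$. In $B\otimes B$ consider the commuting elements
\[ z=y\otimes 1+1\otimes y,\qquad s=1\otimes y.\]
The subring
\[ T=\bigoplus_{a\geq 0}z^a(D_{j+1}\otimes D_{j+1})\]
is isomorphic, as a $U(\h_j)$-module, to $U(\h_j)\otimes_{U(\h_{j+1})}(D_{j+1}\otimes D_{j+1})$. Further, $B\otimes B$ is a skew polynomial ring $T[s]$. In the skew Laurent series ring $T((s^{-1}))$, the element $y\otimes 1=s+z$ is invertible. Substituting $s+z$ for $y$ in the first factor and $s$ for $y$ in the second, we obtain a ring homomorphism
\[ \varphi:D_j\otimes D_j\longrightarrow T((s^{-1}))\]
that extends the inclusion of $B\otimes B$. On $E\otimes E$, all coefficients of $\varphi$ lie in $\bigoplus_az^a(E^+\otimes E^+)$.

Let $\zeta$ be a cycle as in $(*)$, and write $\varphi(\zeta)=\sum_i\zeta_is^i$. Each $\zeta_i$ is a cycle in the complex
\[ L\otimes_{U(\h_j)}T=L\otimes_{U(\h_{j+1})}(D_{j+1}\otimes D_{j+1}),\]
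with coefficients in $E^+\otimes E^+$. Since $L$ is also free over $U(\h_{j+1})$, our assumption says that each $\zeta_i$ is a boundary.

Choose nonzero $b,b'\in B$ such that $\zeta(b\otimes b')$ has coefficients in $B\otimes B$. Each coefficient of the series $\varphi(\zeta)(b\otimes b')$ is a finite sum of terms $\zeta_ic$ with $c\in T$, so it is a boundary. But this series is the polynomial $\zeta(b\otimes b')$. Therefore $\zeta(b\otimes b')$ is a boundary in $L\otimes_{U(\h_j)}(B\otimes B)$. Multiplying on the right by $b^{-1}\otimes b'^{-1}$ shows that $\zeta$ is a boundary, as claimed.

To finish, repeat the reduction. The element $f_1$ lies in $U(\h_j)$. Write it in the Poincar\'e--Birkhoff--Witt basis, with indices decreasing from left to right. Only finitely many of the $y_i$ occur, and each passage to the leading coefficient removes the next variable. After finitely many steps $f_1$ has been replaced by $1$. The resulting ring needs at most $\ell-1$ inversions, and the induction hypothesis applies.
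\end{proof}

\begin{cor}\label{cor:rigid}
We have $\Ext^i_{U'}(D,D)=0$ for $i>0$, and every $U'$-linear endomorphism of $D$ is right multiplication by an element of $D$.
\end{cor}

\begin{proof}
Use $a\mapsto a^*$ to turn the right module $D$ into a left module. The usual identity for Hopf algebras then gives $\Tor_i^{U'}(D,D)\cong\Tor_i^{U'}(k,D\otimes D)$, which is zero for $i>0$ by Proposition \ref{prp:flat}. Since $D$ is a division ring, $\Ext^i_{U'}(D,D)=\Hom_D(\Tor_i^{U'}(D,D),D)$.

If $\psi$ is an endomorphism, the elements $a$ with $\psi(ab)=a\psi(b)$ for all $b$ form a division subring containing $U'$. So $\psi$ is left $D$-linear.
\end{proof}

\section{From the cohomology ring to a local system}\label{sec:group}

Now let $X$ be as in Theorem \ref{thm:vanish}, with $A=H^*(X;k)$ and $G=\pi_1X$. Let $I$ be the augmentation ideal of $kG$, so that $I/I^2=H_1(X;k)=V$. The completed group algebra $\Omega=\varprojlim kG/I^i$ is a local ring. We filter it by the closures $F^i\Omega$ of the $I^i$, with $F^i\Omega=\Omega$ for $i\leq 0$.

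We will use a standard fact: a complex of complete filtered modules is exact wherever its associated graded complex is exact.

\subsection{The completed group algebra}

Let $C$ be the cellular chain complex of the universal cover of $X$, with coefficients in $k$. Since $\Omega$ is local, $\Omega\otimes_{kG}C$ is the direct sum of a contractible complex and a minimal complex $P$, with $P_p=\Omega\otimes A_p^*$. Put $F^iP_p=F^{i-p}\Omega\otimes A_p^*$.

The linear part of the differential of $P$ is the connecting map for the coefficient sequence $0\to V\to kG/I^2\to k\to 0$. This map is cap product with degree one classes \cite{PaS}. So the differential of $\gr P$ is given by formula \eqref{eq:K}. The equation $\partial^2=0$ on $A_2^*$ shows that the defining relations of $U$ hold in $\gr\Omega$, and we get a surjection $U\to\gr\Omega$.

The next result is a form of a known principle (compare \cite{PV}). We include a proof.

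\begin{prp}\label{prp:gr}
The map $U\to\gr\Omega$ is an isomorphism. Hence $\gr P=K$, and $P$ is a free resolution of $k$ over $\Omega$.
\end{prp}

\begin{proof}
The complex $P$ is an inverse limit of complexes of finite groups, so $H_1(P)$ is the inverse limit of the groups $H_1(X;kG/I^i)=I^i/I^{i+1}$. The transition maps are zero, and so $H_1(P)=0$.

Suppose $u\in U_j$ is a nonzero element of the kernel, with $j$ minimal. Then $K_p\to\gr P_p$ is bijective in total degrees at most $j$, for every $p\geq 1$. Write $u=\partial\xi$ with $\xi\in K_1$ of total degree $j$, and lift $\xi$ to $\tilde\xi\in F^jP_1$. Then $\partial\tilde\xi$ lies in $F^{j+1}P_0=\partial(F^{j+1}P_1)$, so we may choose $\tilde\xi$ to be a cycle. Thus $\tilde\xi=\partial\eta$ for some $\eta\in P_2$.

If $\eta\in F^iP_2$ with $i<j$, its class in degree $i$ is a cycle of $K$, hence a boundary. Changing $\eta$ by a boundary moves it into $F^{i+1}P_2$. So we may assume $\eta\in F^jP_2$. Then $\xi$ is a boundary in $K$, and $u=\partial\xi=0$, a contradiction.
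\end{proof}

\subsection{Passing to the finite cover}

Let $G'=\pi_1X'$ be the kernel of $G\to V$, and let $\Omega'$ be the closure of $kG'$ in $\Omega$, with the induced filtration. Choose $g_i\in G$ mapping to $v_i$, and let $b_S$ be the product of the $g_i-1$ with $i\in S$, in increasing order. If $g\in G$ and $g-1\in F^i\Omega$ with $i\geq 1$, we call the class of $g-1$ in $\gr_i\Omega$ a \emph{group element of degree $i$}.

\begin{prp}\label{prp:cover}
We have $\gr\Omega'=U'$, and $\h$ consists of sums of group elements coming from $G'$. Moreover, $F^i\Omega=\bigoplus_S(F^{i-|S|}\Omega')\,b_S$ for all $i$.
\end{prp}

\begin{proof}
As in Quillen's description of $\gr\Omega$ \cite{Q}, the group elements of each degree form a subspace. These subspaces are closed under brackets and squares, by taking commutators and squares in $G$. So they contain the components of $\g$. Group elements of degree at least two come from $G'$. It follows that $U'\subseteq\gr\Omega'$.

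Let $J$ be the augmentation ideal of $kG'$. Since $G/G'$ is elementary abelian of rank $n$, we have $I^{n+1}\subseteq J\,kG\subseteq I$. Thus the $I$-adic and $J$-adic topologies on $kG$ agree. The $b_S$ form a basis of $kG$ over $kG'$, and so $\Omega=\bigoplus_S\Omega'b_S$.

By Proposition \ref{prp:pbw} and successive approximation, every $\omega\in F^i\Omega$ can be written as $\sum_S\omega_Sb_S$. Here $\omega_S$ is a convergent sum of products of elements $g-1$, with $g\in G'$, whose degrees add up to at least $i-|S|$. This proves the last claim. If $\omega\in\Omega'$, uniqueness gives $\omega=\omega_\emptyset$, whose class in degree $i$ lies in $U'$.
\end{proof}

It follows that $\Omega\otimes_{kG}C=\Omega'\otimes_{kG'}C$, and that $P$ is a filtered free resolution of $k$ over $\Omega'$. So for every $\Omega'$-module $M$, regarded as a local system on $X'$,
\begin{equation}\label{eq:ext}
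H^*(X';M)=\Ext^*_{\Omega'}(k,M).
\end{equation}

Choose filtered bases of the $P_p$ over $\Omega'$. Whenever the differential has a unit entry between two basis elements of the same filtration degree, cancel that pair. What remains is a filtered free resolution $P'$ for which $\gr P'$ is the minimal resolution of $k$ over $U'$. Proposition \ref{prp:betti} now gives the following.

\begin{obs}\label{obs:dual}
The resolution $P'$ has length $d$, and $P'_p$ has rank $\beta_p$. The complex $\Hom_{\Omega'}(P',\Omega')$, read backwards from degree $d$, is a free resolution of the right module $k$.
\end{obs}

Indeed, the associated graded complex of $\Hom_{\Omega'}(P',\Omega')$ has one-dimensional cohomology, in degree $d$. A one-dimensional module over the local ring $\Omega'$ is trivial.

\subsection{Deforming the division ring}

The \emph{Rees algebra}
\[ \R=\bigoplus_{i\in\mathbb{Z}}(F^i\Omega')\,\eps^{-i}\subseteq\Omega'[\eps,\eps^{-1}]\]
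contains $\Omega'$ and the central element $\eps$. It satisfies $\R/\eps\R=U'$ and $\R[\eps^{-1}]=\Omega'[\eps,\eps^{-1}]$.

\begin{defn}[Deformation]
A \emph{deformation of $D$} is an $\R$-module $M^\circ$ that is $\eps$-adically complete, has no $\eps$-torsion, and satisfies $M^\circ/\eps M^\circ\cong D$ as a $U'$-module. Its \emph{generic fiber} is the $\Omega'$-module $M=M^\circ[\eps^{-1}]$.
\end{defn}

\begin{prp}\label{prp:deform}
There are a ring $\D^\circ$ and a homomorphism $\R\to\D^\circ$ that make $\D^\circ$ a deformation of $D$. Moreover, $\eps$ is central in $\D^\circ$, and $\D^\circ/\eps\D^\circ=D$ as a ring over $U'$. In particular, $\D=\D^\circ[\eps^{-1}]$ is a division ring.
\end{prp}

\begin{proof}
Let $L$ be a free resolution of $D$ over $U'$. Suppose $L$ has been lifted to a complex $L^{(m)}$ of free modules over $\R/\eps^m\R$, and lift the differential arbitrarily one step further. Its square is $\eps^mc$, where $c$ is a chain map from $L$ to itself of degree $-2$. Since $\Ext^2_{U'}(D,D)=0$ by Corollary \ref{cor:rigid}, the map $c$ is null-homotopic. Adding $\eps^m$ times the homotopy to the differential gives a complex $L^{(m+1)}$.

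Each $L^{(m)}$ is filtered by $m$ copies of $L$. So it resolves a module $M_m$ that is free over $k[\eps]/(\eps^m)$, and $M_{m+1}/\eps^mM_{m+1}=M_m$. Hence $M^\circ=\varprojlim M_m$ is a deformation of $D$.

The obstruction to lifting an endomorphism from $M_m$ to $M_{m+1}$ lies in $\Ext^1_{U'}(D,D)=0$. So the opposite ring $\D^\circ$ of $\End_{\R}(M^\circ)$ is complete, has no $\eps$-torsion, and reduces to $D$ modulo $\eps$. Any lift of $1\in D$ is a basis of $M^\circ$ as a right $\D^\circ$-module, and the action of $\R$ on this basis element defines $\R\to\D^\circ$. Finally, each nonzero element of $\D^\circ$ is a power of $\eps$ times a unit.
\end{proof}

We need one more deformation. Inversion in $G'$ extends to a filtered anti-automorphism $\iota$ of $\Omega'$, and so to $\R$. It fixes the group elements of each degree, so by Proposition \ref{prp:cover} it induces $a\mapsto a^*$ on $U'$. Since this anti-automorphism extends to $D$, we have the following.

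\begin{obs}\label{obs:opp}
With the action $\rho\cdot a=a\,\iota(\rho)$ of $\rho\in\R$, the ring $\D^\circ$ is again a deformation of $D$. We write $\D^\iota$ for its generic fiber.
\end{obs}

\section{Tensor squares and the middle degree}\label{sec:proof}

Fix any deformation $M^\circ$ of $D$, with generic fiber $M$. We will show that $H^p(X';M)=0$ for $2p<d$. Choose an identification $M^\circ\cong D[[\eps]]$ of $k[[\eps]]$-modules, and let
\[ N^\circ=(D\otimes D)[[\eps]]\]
be the completed tensor square of $M^\circ$ over $k[[\eps]]$. The group $G'$ acts diagonally on $N^\circ$ and on $N=N^\circ[\eps^{-1}]$. This action commutes with the involution $\tau$ that exchanges the two factors.

\begin{lem}[The square is acyclic]\label{lem:acyclic}
We have $H^j(X';N)=0$ for $j<d$.
\end{lem}

\begin{proof}
Suppose $g\in G'$ and $g-1\in F^i\Omega'$ with $i\geq 1$. Then $g-1$ acts on $M^\circ$ as $\eps^iY$, where $Y$ reduces modulo $\eps$ to the corresponding group element. So $g-1$ acts on $N^\circ$ as
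\[ \eps^i(Y\otimes 1+1\otimes Y)+\eps^{2i}\,Y\otimes Y.\]
In particular, the action of $kG'$ extends continuously to $\Omega'$. We saw in the proof of Proposition \ref{prp:cover} that every element of $F^i\Omega'$ is a convergent sum of products of such elements, of total degree at least $i$. Therefore $N^\circ$ is an $\R$-module, and $N^\circ/\eps N^\circ$ is $D\otimes D$ with the diagonal action of $U'$.

Let $\mathbf{P}=\bigoplus_i(F^iP')\,\eps^{-i}$. This is a complex of free $\R$-modules of finite rank that reduces to $\gr P'$. The complex $\Hom_{\R}(\mathbf{P},N^\circ)$ is $\eps$-adically complete and has no $\eps$-torsion. Its reduction modulo $\eps$ is
\[ \Hom_{U'}(\gr P',U')\otimes_{U'}(D\otimes D).\]
By Propositions \ref{prp:betti} and \ref{prp:flat}, this reduction is exact in degrees less than $d$. So the same is true of $\Hom_{\R}(\mathbf{P},N^\circ)$. Inverting $\eps$ and using \eqref{eq:ext} gives the result.
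\end{proof}

Let $N^+=\ker(1+\tau)$ and $N^-=\im(1+\tau)$. In characteristic two we have $N^-\subseteq N^+$.

\begin{lem}[The diagonal]\label{lem:diagonal}
There is an isomorphism of $G'$-modules $N^+/N^-\cong M\oplus M$ that sends the class of $m\otimes m$ to $(m,0)$.
\end{lem}

\begin{proof}
The map $a\mapsto a\otimes a$ identifies $D$ with the quotient of $\ker(1+\tau)$ by $\im(1+\tau)$ in $D\otimes D$. Working coefficientwise gives $N^+/N^-\cong D((\eps))$. If $m=\sum_im_i\eps^i$, the cross terms of $m\otimes m$ lie in $N^-$, so its class is $\sum_im_i\eps^{2i}$. Hence $m\mapsto m\otimes m$ is an equivariant isomorphism from $M$ onto the series with even exponents. Multiplication by $\eps$ is equivariant and carries these onto the series with odd exponents.
\end{proof}

The next argument is Choi's \cite[Proposition 4.4]{Ch}, with $N$ in place of the algebraic tensor square. It is here that we need the cochains of a space, and not only their cohomology ring.

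\begin{lem}[Halving the range]\label{lem:half}
We have $H^p(X';M)=0$ for $2p<d$.
\end{lem}

\begin{proof}
We omit $X'$ from the notation. Suppose $p$ is minimal with $H^p(M)\neq 0$, and suppose $2p<d$. By Lemma \ref{lem:diagonal} we have exact sequences
\[ 0\to N^+\to N\to N^-\to 0,\qquad 0\to N^-\to N^+\to M\oplus M\to 0.\]
The first sequence and Lemma \ref{lem:acyclic} give $H^0(N^+)=0$. Suppose $H^q(N^+)=0$ for some $q<p$. The second sequence and the minimality of $p$ give $H^q(N^-)=0$, and then the first sequence gives $H^{q+1}(N^+)=0$. Thus $H^p(N^+)=0$.

Let $a$ be a singular $p$-cocycle with values in $M$. For $0\leq i\leq p$, let $c_i=a\cup_ia$ be Steenrod's cup-$i$ product \cite{St}, a cochain of degree $2p-i$ with values in $N$. Write $\delta$ for the coboundary. The standard properties of these products are
\[ \delta c_0=0,\qquad \delta c_{i+1}=(1+\tau)c_i,\qquad c_p(\sigma)=a(\sigma)\otimes a(\sigma)\]
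for every singular $p$-simplex $\sigma$.

We construct cocycles $z_i$ such that $z_i-c_i$ has values in $N^-$. Start with $z_0=c_0$. Given $z_i$ with $i<p$, Lemma \ref{lem:acyclic} provides a cochain $u_i$ with $\delta u_i=z_i$. Put $z_{i+1}=c_{i+1}+(1+\tau)u_i$. Then
\[ \delta z_{i+1}=(1+\tau)(c_i+z_i)=0,\]
as required.

The cocycle $z_p$ has values in $N^+$, and its image in $M\oplus M$ is $(a,0)$. Since $H^p(N^+)=0$, the cocycle $a$ is a coboundary. As $a$ was arbitrary, this contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:CD} and \ref{thm:vanish}]
Take $\D$ from Proposition \ref{prp:deform}. By \eqref{eq:ext}, the groups $H^p(X';\D)$ are the cohomology of
\[ \Hom_{\Omega'}(P',\D)=P^\vee\otimes_{\Omega'}\D,\qquad\text{where } P^\vee=\Hom_{\Omega'}(P',\Omega').\]
This is a complex of right $\D$-spaces, of dimensions $\beta_p$. Lemma \ref{lem:half} shows that its cohomology vanishes for $2p<d$.

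The $\D$-dual of this complex consists of the homomorphisms of right $\Omega'$-modules from $P^\vee$ to $\D$. By Observation \ref{obs:dual}, after changing sides with $\iota$, it computes $\Ext_{\Omega'}(k,\D^\iota)$. So $H^p(X';\D)$ is dual to $H^{d-p}(X';\D^\iota)$. By Observation \ref{obs:opp}, Lemma \ref{lem:half} applies to $\D^\iota$ as well. Hence $H^p(X';\D)=0$ for $2p>d$.

If $d=2r$, only the middle degree remains, and Proposition \ref{prp:betti} gives
\[ \dim_{\D}H^r(X';\D)=(-1)^r\sum_p(-1)^p\beta_p=2^{n-e}(-1)^rh(-1).\]
This proves Theorem \ref{thm:vanish}. A dimension is nonnegative, and Theorem \ref{thm:CD} follows.
\end{proof}

\section{Further questions}\label{sec:questions}

The obvious next question is whether the $h$-polynomial of a Koszul Gorenstein mod $2$ cohomology ring is always $\gamma$-nonnegative. In small degree, the answer follows from what we have proved.

\begin{cor}
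If $X$ is as in Theorem \ref{thm:vanish} and $d\leq 4$, then the $h$-polynomial of $H^*(X;\F_2)$ is $\gamma$-nonnegative.
\end{cor}

\begin{proof}
Write $h(t)=\sum_ih_it^i$. Extend the field and divide by a linear system of parameters. The quotient is an Artinian algebra in $h_1$ variables, defined by quadrics, with socle degree $d$. Its ideal contains a regular sequence of $h_1$ quadrics, so $d\leq h_1$. Thus $\gamma_1=h_1-d\geq 0$. The only other coefficient to consider is $\gamma_2$ for $d=4$, and Theorem \ref{thm:CD} covers it.
\end{proof}

For flag spheres, Choi obtains the lower coefficients by applying his vanishing theorem to the links of all faces. A general cohomology ring has nothing that plays the role of links, so another idea is needed. The first case we cannot decide is $\gamma_2$ for $d=5$. There Theorem \ref{thm:vanish} says that all the cohomology vanishes, which carries no numerical information.

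We used the prime $2$ in Proposition \ref{prp:pbw} and again throughout Section \ref{sec:proof}. For odd primes, the analogous vanishing statement for homology growth fails for aspherical manifolds \cite{AOS}. We do not know whether the Euler characteristic of a closed manifold with Koszul mod $p$ cohomology can have the wrong sign.

Finally, in the shard intersection order on the symmetric group, $\gamma_r$ counts the one-element pieces of Petersen's boolean decomposition. Theorem \ref{thm:vanish} gives a vector space whose dimension is $2^{n-e}\gamma_r$. It would be interesting to find a basis of this space, for the Coxeter complex of the symmetric group, that reflects those permutations.

\end{document}
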